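# Order and index in residue classes: power savings and arbitrarily short averages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moree evaluated the sum over $p\le x$ of the proportion of elements of $\mathbb F_p^*$ whose order, or index, lies in a given residue class. His error term is $O_B(x/\log^Bx)$. Using the zero-free half-planes obtained in 2026, we prove a power saving. We then show that the average over $\mathbb F_p^*$ can be replaced by an average over the integers $|g|\le y$, with no relation between $x$ and $y$ and with the optimal loss $y^{-1/2}$. In particular, Artin's primitive root asymptotic holds for almost all $|g|\le y$, however slowly $y$ grows with $x$. We also show that the exceptional bases generate a group of bounded rank.

## 1. Introduction

### Notation

The letters $p,\ell$ denote primes, $x\ge3$, and $\operatorname{Li}(x)=\int_2^x dt/\log t$. The index of $u\in\mathbb F_p^*$ is $\operatorname{ind}u=(p-1)/\operatorname{ord}u$.

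A *condition* is a triple $\mathcal C=(\mathcal T,a,d)$ with $\mathcal T\subseteq\mathbb N$, $a\in\mathbb Z$ and $d\in\mathbb N$. An element $u$ satisfies $\mathcal C$ if $\operatorname{ind}u\in\mathcal T$ and $\operatorname{ord}u\equiv a\pmod d$. Let $\delta(p;\mathcal C)$ be the proportion of such elements in $\mathbb F_p^*$, and put
$$N(x;\mathcal C)=\sum_{p\le x}\delta(p;\mathcal C).$$

A *base* is a rational number $g\ne0,\pm1$. Its height $h(g)\ge\log2$ is the logarithm of the larger of the numerator and denominator of $|g|$. When reducing $g$ modulo $p$ we omit the primes dividing its numerator or denominator. We write $\operatorname{ind}_pg$ for the index of the reduction. Let $N_g(x;\mathcal C)$ count the primes $p\le x$ for which $g\bmod p$ satisfies $\mathcal C$.

Let $\pi_g(x;v,b,q)$ count the $p\le x$ with $v\mid\operatorname{ind}_pg$ and $p\equiv b\pmod q$. By Chebotarev's theorem these primes have a density $w_g(v,b,q)$. Put
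$$w(v,b,q)=\frac1{v\varphi([v,q])}\quad\text{if }(b,q)=1\text{ and }b\equiv1\ (\mathrm{mod}\ (v,q)),$$
and $w(v,b,q)=0$ otherwise. Define
$$\delta(\mathcal C)=\sum_{t\in\mathcal T}\sum_{m\ge1}\mu(m)\,w(mt,1+at,dt),$$
and define $\delta_g(\mathcal C)$ in the same way with $w_g$ in place of $w$. Both series converge absolutely (see Lemma 6).

For $\mathcal C=(\mathbb N,a,d)$, the number $\delta(\mathcal C)$ is Moree's $\delta(a,d)$. For $(\{t\equiv a\bmod d\},0,1)$ it is his $\rho(a,d)$. For $(\{1\},0,1)$ it is Artin's constant $A=0.3739\ldots$. Finally, put
$$E_g(x)=\sup_{\mathcal C}\big|N_g(x;\mathcal C)-\delta_g(\mathcal C)\operatorname{Li}(x)\big|.$$

### Previous results

**The whole field.** The main theorem of Moree [1] gives, uniformly for $\mathcal C=(\mathbb N,a,d)$,
$$N(x;\mathcal C)=\delta(\mathcal C)\operatorname{Li}(x)+O_B(x/\log^Bx).\tag{1}$$
He proves the same for the index. I know of no later improvement of this error term.

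**A single base.** Under GRH, one has $N_g(x;\mathcal C)/\pi(x)\to\delta_g(\mathcal C)$ for primitive roots (Hooley [3]), for the index in a residue class (Pappalardi [4]), and for the order in a residue class (Moree [2]).

Let $G$ be the set of bases not of the form $\pm g_0^j$ with $j\ge2$, and let $D(g)$ be the discriminant of $\mathbb Q(\sqrt{|g|})$. Theorems 2 and 3 of [1] say, under GRH, that the densities for order and index tend to $\delta(a,d)$ and $\rho(a,d)$ as $D(g)\to\infty$ in $G$.

Without GRH, such asymptotics are known for special conditions, such as divisibility of the order (see [1, §1.1]). The recent preprint [9] treats the infinitude part of Artin's conjecture. To my knowledge, Artin's asymptotic is still unknown for every single base with positive predicted density.

**Almost all bases.** Improving on Goldfeld, Stephens [5] proved Artin's asymptotic for almost all $|g|\le y$ when $y\ge\exp(6\sqrt{\log x\log\log x})$. The best result I know is due to Klurman, Shparlinski and Teräväinen [6]. For $B\ge10$ they obtain the error $\pi(x)/\log^Bx$, with $O_B(y/\log^Bx)$ exceptions, provided that
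$$y\ge\exp\Big(\frac{60(B+1)}{\log2}\cdot\frac{(\log\log x)^2}{\log\log\log x}\Big).\tag{2}$$

### The recent input

**Theorem Z.** *There is an absolute constant $\theta<1$ such that no finite-order Hecke $L$-function of any number field has a zero with $\operatorname{Re}s>\theta$.*

OpenAI [8] obtained $7/8$ for Dirichlet $L$-functions. Cureton and Thorner [10, Theorem 1.1 and Corollary 1.2] proved Theorem Z with $\theta=31/32$, and their work has an accompanying Lean formalization. Liu [11, Main theorem] proved it with $\theta=0.874886\ldots<7/8$. These are 2026 preprints, and I quote their results without reproving them.

Fix an integer $k\ge8$ with $\theta<1-1/k$. The proofs work for any such $k$, and implied constants may depend on $\theta$ and $k$. The statements below use $k=8$, which [11] allows. With [10] alone one takes $k=33$. The numbers $241$, $4$ and $6$ in the upper bounds of Theorems 2 and 3 then become $4291$, $27$ and $31$.

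### New results

**Theorem 1.** *Let $\Theta$ be the supremum of the real parts of the zeros of all Dirichlet $L$-functions. Uniformly in $\mathcal C$,*
$$N(x;\mathcal C)=\delta(\mathcal C)\operatorname{Li}(x)+O(x^\Theta\log^3x).$$
*In particular the error is $O(x^{7/8})$. The exponent $\Theta$ is exact: for each $\sigma<\Theta$ there is a $d$ such that the error for $(\mathbb N,0,d)$ is not $O(x^\sigma)$.*

The upper bound here comes from inserting the half-plane into Moree's argument. The main results are the next two.

**Theorem 2.** *For all $x\ge3$ and all $y\ge2$,*
$$\frac1y\sum_{\substack{g\in\mathbb Z\\2\le|g|\le y}}\ \sup_{\mathcal C}\big|N_g(x;\mathcal C)-\delta(\mathcal C)\operatorname{Li}(x)\big|\ll\frac{\operatorname{Li}(x)}{\sqrt y}+x^{1-1/241}.$$
*The first term is optimal: the left side is $\gg\operatorname{Li}(x)/\sqrt y$ when $x$ is large and $4\le y\le x$.*

For fixed $x$, the mean of $N_g(x;\mathcal C)$ over $|g|\le y$ tends to $N(x;\mathcal C)+O(\log x)$ as $y\to\infty$. So Moree's estimate (1) follows from the limiting case $y=\infty$. At the other extreme, $y$ may stay fixed while $x\to\infty$.

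Thus the asymptotic holds for almost all $|g|\le y$ as soon as $x,y\to\infty$, simultaneously for all conditions. By Markov's inequality, the quantitative conclusion of [6] holds with (2) replaced by $y\ge(\log x)^{4B}$. The squares show that $y\gg(\log x)^{2B}$ is necessary for it.

**Theorem 3.** *There are absolute constants $c>0$ and $x_0$ with the following property. Let $x\ge x_0$ and $\lambda\ge x^{-c}$, and let $\mathcal E$ be the set of bases with $h(g)\le x^c$ and $E_g(x)>\lambda\operatorname{Li}(x)$. Then:*

1. *$\mathcal E$ generates a subgroup of $\mathbb Q^*$ of rank at most $4/\lambda$.*
2. *For every $y\ge2$, $\mathcal E$ contains $O(\lambda^{-1}(\log y)^6)$ integers with $|g|\le y$.*

For example, Hooley's density is at least $A$ for every prime base. Taking $\lambda=0.37$ shows that all but at most ten primes are primitive roots for a set of primes of positive upper density.

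We also obtain a form of Moree's Theorems 2 and 3 without GRH.

**Corollary 4.** *For any sequence $x_n\to\infty$,*
$$\liminf_{n\to\infty}\ \sup_{\mathcal C}\Big|\frac{N_g(x_n;\mathcal C)}{\pi(x_n)}-\delta(\mathcal C)\Big|\longrightarrow0\qquad\text{as }D(g)\to\infty,\ g\in G.$$

The set $\mathcal E$ may depend on $x$, so I do not prove that the natural density exists for an individual base.

The last result does not use Theorem Z. Let $\Psi(y,z)$ count the positive integers up to $y$ with no prime factor exceeding $z$.

**Theorem 5.** *Let $B>0$ and $z=(\log x)^{40B+160}$. Uniformly in $\mathcal C$ and $2\le y\le x$,*
$$\frac1y\sum_{2\le g\le y}\big|N_g(x;\mathcal C)-\delta(\mathcal C)\operatorname{Li}(x)\big|\ll_B\operatorname{Li}(x)\Big(\frac1{\log^Bx}+\frac{\Psi(y,z)}y\Big).$$

Since $\Psi(y,z)\ll y\exp(-\log y/(2\log z))$ [18, Theorem III.5.1], the right side is $o(\operatorname{Li}(x))$ whenever $\log y/\log\log x\to\infty$. This range is already wider than (2).

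### Method

Inserted into Hooley's method, Theorem Z controls only the prime factors of the index below about $x^{1/8}$. I cannot treat the factors between $x^{1/8}$ and $x^{1/2}$ for a single base. However, $p-1$ has boundedly many prime factors $\ell$ this large. For almost all $p$, the bases in a given set that are $\ell$-th powers modulo $p$ are essentially confined to a group of bounded rank. So each $p$ spoils the count for only a few bases.

The rank restriction rests on a pigeonhole argument of Matthews [12] and Gupta and Murty [13]. Gupta and Murty also observed that a zero-free half-plane can replace GRH for *groups* of large rank. Here we use that idea to get asymptotics for individual elements.

## 2. Proof of Theorem 1

If $\operatorname{ind}u=t$, then $\operatorname{ord}u\equiv a\pmod d$ is equivalent to $p\equiv1+at\pmod{dt}$. By Möbius inversion, the indicator function of $\mathcal C$ on $\mathbb F_p^*$ is
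$$\mathbf 1_{\mathcal C}(u)=\sum_{t\in\mathcal T}\sum_{m\ge1}\mu(m)\,\mathbf 1[mt\mid\operatorname{ind}u]\,\mathbf 1[p\equiv1+at\ (\mathrm{mod}\ dt)].\tag{3}$$
The proportion of $u$ with $v\mid\operatorname{ind}u$ is $1/v$ if $v\mid p-1$, and $0$ otherwise. Put
$$\Delta(x)=1+\sup_{(b,q)=1}|\pi(x;q,b)-\operatorname{Li}(x)/\varphi(q)|.$$
The number of $p\le x$ with $p\equiv1\pmod v$ and $p\equiv b\pmod q$ is $v\,w(v,b,q)\operatorname{Li}(x)+O(\Delta(x))$. Average (3) over $u$ and sum over $p$. Each $v$ equals $mt$ in at most $\tau(v)$ ways, so
$$N(x;\mathcal C)-\delta(\mathcal C)\operatorname{Li}(x)\ll\Delta(x)\sum_{v\le x}\frac{\tau(v)}v+x\sum_{v>x}\frac{\tau(v)}{v\varphi(v)}\ll\Delta(x)\log^2x+x^{1/4}.$$
Moduli $q>x$ contribute $O(1)$ to $\Delta(x)$. The explicit formula [17, Chapters 19–20] therefore gives $\Delta(x)\ll x^\Theta\log x$, which proves the upper bound. Using the Siegel–Walfisz theorem instead gives (1) for every condition.

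We turn to exactness. If $\Theta=1/2$, take $d=1$ and use Littlewood's theorem on $\pi(x)-\operatorname{Li}(x)$. Otherwise we may assume $1/2<\sigma<\Theta$.

Let $f_p(d)$ be the proportion of elements of $\mathbb F_p^*$ with order divisible by $d$. The Sylow decomposition shows that $f_p$ is multiplicative. If $\ell^\nu\,\|\,p-1$ and $j\ge1$, then $f_p(\ell^j)=\max(0,1-\ell^{j-1-\nu})$. Hence
$$f_p(\ell^j)-\ell^{-1}f_p(\ell^{j+1})=(1-1/\ell)\,\mathbf 1[\ell^j\mid p-1].$$
Multiplying over $\ell^j\,\|\,q$ gives
$$\sum_{e\mid q}\frac{\mu(e)}ef_p(qe)=\frac{\varphi(q)}q\,\mathbf 1[q\mid p-1].$$

Suppose the error for $(\mathbb N,0,d)$ is $O_d(x^\sigma)$ for every $d$. Summing the last identity over $p$ gives $\pi(x;q,1)=\operatorname{Li}(x)/\varphi(q)+O_q(x^\sigma)$ for every $q$. So $\varphi(q)\sum_{p\equiv1\,(q)}p^{-s}\log p$ continues to $\operatorname{Re}s>\sigma$ with a pole only at $1$.

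For $K=\mathbb Q(\zeta_q)$, this series differs from $-\zeta_K'/\zeta_K$ by a function holomorphic in $\operatorname{Re}s>1/2$. Hence no Dirichlet $L$-function vanishes in $\operatorname{Re}s>\sigma$, a contradiction. ∎

## 3. Kummer fields

Put $K_v=\mathbb Q(\zeta_v,g^{1/v})$. For $p\nmid v$, we have $v\mid\operatorname{ind}_pg$ exactly when $p$ splits completely in $K_v$. Let $s(g)$ be the squarefree positive integer with $|g|\in s(g)\mathbb Q^{*2}$. For $g\in G$ we have $D(g)\in\{s(g),4s(g)\}$.

The two lemmas in this section are of standard type; compare [1, §§2–3] and [16]. We prove them with the uniformity we need.

**Lemma 6.** *For every base, $w_g(v,b,q)\ll h(g)/(v\varphi(v))$. For $g\in G$,*
$$\sup_{\mathcal C}|\delta_g(\mathcal C)-\delta(\mathcal C)|\ll s(g)^{-2/3}.$$

*Proof.* We may assume $(b,q)=1$, since otherwise $w_g=w=0$. Let $M=[v,q]$, $F=\mathbb Q(\zeta_M)$ and $L=F(g^{1/v})$. By Kummer theory $[L:F]=v/e$, where $e$ is the largest divisor of $v$ with $g\in F^{*e}$.

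At most one automorphism of $L$ fixes $K_v$ and sends $\zeta_q$ to $\zeta_q^b$. It can exist only if $w\ne0$. Thus $w_g\in\{0,ew\}$. If $e=1$, every automorphism of $F$ extends to one of $L$ fixing $g^{1/v}$, so $w_g=w$.

Let $g\in G$. The polynomials $X^4-g$ and $X^\ell-g$, for odd $\ell$, have nonabelian Galois groups over $\mathbb Q$. They therefore do not split in $F$, and so $e\le2$. If $e=2$, then $\sqrt g\in F$, and ramification forces $s(g)\mid M$. In that case $\varphi(M)\ge\varphi(v)^{1/4}\varphi(s(g))^{3/4}$. Consequently
$$|\delta_g(\mathcal C)-\delta(\mathcal C)|\le\varphi(s(g))^{-3/4}\sum_{v\ge1}\frac{\tau(v)}{v\varphi(v)^{1/4}}\ll s(g)^{-2/3}.$$

For a general base write $g=\pm g_0^j$, with $g_0\in G$ and $j\le h(g)/\log2$. Put $f=(2j,e)$. Then $g_0^f\in F^{*e}$. Since $\zeta_e\in F$, it follows that $g_0$ is an $(e/f)$-th power in $F$. The previous paragraph gives $e/f\le2$. Hence $e\le4j$, which proves the bound for $w_g$. ∎

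**Lemma 7.** *Uniformly in $g,v,b,q$,*
$$\pi_g(x;v,b,q)=w_g(v,b,q)\operatorname{Li}(x)+O\big(h(g)x^\theta\log^2x\big).$$

*Proof.* If $(b,q)>1$ or $\max(v,q)>x$, both the count and the main term are $O(1)$. Assume otherwise, and put $K=K_v$, $n=[K:\mathbb Q]\le v^2$ and $\mathcal L=h(g)\log x$.

Only primes dividing $v$, or the numerator or denominator of $g$, ramify in $K$. The discriminant bound for Galois fields [15, Proposition 6] gives
$$\log|D_K|\le n\sum_{p\text{ ramified}}\log p+n\log n\ll n\mathcal L.$$
For a character $\chi$ modulo $q$, let $\psi$ be the primitive Hecke character inducing $\chi\circ N_{K/\mathbb Q}$. Its conductor $\mathfrak f$ has norm at most $q^n$.

We use [14, Lemmas 5.4 and 5.6]. For $s=\sigma+it$ with $1/2\le\sigma\le3$, both the number of nontrivial zeros $\rho$ with $|\operatorname{Im}\rho-t|\le1$ and the quantity
$$\frac{L'}L(s,\psi)+\frac{\mathbf 1_{\psi=1}}{s-1}-\sum_{|\operatorname{Im}\rho-t|\le1}\frac1{s-\rho}$$
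are $O(\log(|D_K|N\mathfrak f)+n\log(|t|+2))$, with an absolute constant.

Let $2\le X\le x$. By Theorem Z,
$$\frac{L'}L(s,\psi)+\frac{\mathbf 1_{\psi=1}}{s-1}\ll n\mathcal L\log X\qquad\Big(\theta+\frac1{\log X}\le\sigma\le3,\ |t|\le X\Big).$$
The $m$-th Dirichlet coefficient of $L'/L$ has modulus at most $n\Lambda(m)$. Apply Perron's formula, truncated at height $X$, and move the contour to $\sigma=\theta+1/\log X$. This gives
$$\sum_{N\mathfrak a\le X}\Lambda_K(\mathfrak a)\psi(\mathfrak a)=\mathbf 1_{\psi=1}X+O(n\mathcal LX^\theta\log^2X).$$
For bounded $X$ this estimate is trivial.

Norms that are proper prime powers contribute $O(n\sqrt X)$. Primes dividing $vq$, or the numerator or denominator of $g$, contribute $O(n\mathcal L\log X)$. Any other prime $p$ contributes $n\chi(p)\log p$ if it splits completely, and nothing otherwise. Thus
$$\sum_{p\le X,\ v\mid\operatorname{ind}_pg}\chi(p)\log p=\mathbf 1_{\psi=1}X+O(\mathcal LX^\theta\log^2X).$$
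Orthogonality and partial summation give the stated error. The resulting coefficient of $\operatorname{Li}(x)$ does not depend on $x$, so it equals the density $w_g$. ∎

## 4. Reduction to large prime factors of the index

Let $R_g(x,V)$ count the $p\le x$ for which $\operatorname{ind}_pg$ has a prime factor exceeding $V$. In the next lemma this count appears with coefficient $1$. Any loss that grows with $x$ would rule out arbitrarily short averages.

**Lemma 8.** *For $1\le V\le x$ and $\varepsilon>0$,*
$$E_g(x)\le R_g(x,V)+O_\varepsilon\big(h(g)x^\varepsilon(xV^{-1/2}+Vx^\theta)\big).$$

*Proof.* Fix $\mathcal C$. Let $f(p)$ be the sum (3) at $u=g\bmod p$, and let $f_V(p)$ be its part with $mt\le V$. Apply Lemma 7 to each term of $f_V$, and complete the series using Lemma 6. This gives
$$\sum_{p\le x}f_V(p)=\delta_g(\mathcal C)\operatorname{Li}(x)+O\big(h(g)(xV^{-1/2}+Vx^\theta\log^3x)\big).$$
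It remains to compare $f(p)$ with $f_V(p)$. Write $n=\operatorname{ind}_pg$.

Suppose first that $n$ has a divisor in $(\sqrt V,V]$. By Lemmas 6 and 7, the number of such $p\le x$ is at most
$$\sum_{\sqrt V<v\le V}\pi_g(x;v,1,1)\ll h(g)(xV^{-1/2}+Vx^\theta\log^2x).$$
For each of them, $|f(p)-f_V(p)|\le\tau_3(n)\ll x^{\varepsilon/2}$. Their total contribution is therefore acceptable.

Now suppose that $n$ has no divisor in $(\sqrt V,V]$. Let $n_1$ be the largest divisor of $n$ composed of primes at most $V$. All these primes are at most $\sqrt V$. We claim that $n_1\le\sqrt V$. Otherwise the least divisor of $n_1$ exceeding $\sqrt V$ would be at most $V$, a contradiction.

The divisors of $n$ not exceeding $V$ are therefore exactly the divisors of $n_1$. Möbius inversion gives
$$f_V(p)=\mathbf 1[n_1\in\mathcal T]\,\mathbf 1[p\equiv1+an_1\ (\mathrm{mod}\ dn_1)]\in\{0,1\}.$$
So $|f(p)-f_V(p)|\le1$, and the difference is zero if $n=n_1$. If $n\ne n_1$, then $p$ is counted by $R_g(x,V)$. All bounds are uniform in $\mathcal C$. ∎

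## 5. Few bases share a large prime factor of the index

Let $S$ be a finite set of bases, all of height at most $H$. Let $\kappa_j(S)$ be the largest size of a subset of $S$ generating a group of rank at most $j$.

By a *pair* we mean primes $(p,\ell)$ with $p\le x$ and $\ell\mid p-1$. Put
$$n(p,\ell)=\#\{g\in S:\ell\mid\operatorname{ind}_pg\}.$$
Then
$$\sum_{g\in S}R_g(x,x^\alpha)\le\sum_{(p,\ell):\ \ell>x^\alpha}n(p,\ell).\tag{4}$$
Each $p$ occurs in at most $1/\alpha$ of the pairs in this sum. Write $u_+=\max(u,0)$.

**Lemma 9.** *For each integer $r\ge1$ and each $0<\alpha<1$,*
$$\sum_{(p,\ell):\ \ell>x^\alpha}\big(n(p,\ell)-\kappa_{r-1}(S)\big)_+\ll_{r,\alpha}|S|\,H\,x^{1-(\alpha(r+1)-1)/r^2}.$$

*Proof.* Put $T=x^{1-\alpha}$ and $J=\lfloor T^{1/r}\rfloor$. Fix multiplicatively independent $g_1,\dots,g_r\in S$.

Suppose all of them are counted by $n(p,\ell)$, where $\ell>x^\alpha$. They then lie in the subgroup of $\ell$-th powers modulo $p$, which has order at most $T$. Since $(J+1)^r>T$, two of the products $\prod g_i^{e_i}$ with $0\le e_i\le J$ agree modulo $p$. So $p$ divides the numerator of $\prod g_i^{e_i}-1$ for some nonzero integer vector $e\in[-J,J]^r$.

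By independence, each such numerator is nonzero. It has $O_r(JH)$ prime factors. The fixed tuple therefore occurs for $O_{r,\alpha}(HT^{1+1/r})$ pairs. This step is the argument of [12, 13].

Now fix a pair, and choose an independent $r$-tuple from the bases counted by $n(p,\ell)$, one element at a time. At each step at most $\kappa_{r-1}(S)$ elements are forbidden. So there are at least $(n(p,\ell)-\kappa_{r-1}(S))_+^r$ ordered tuples. Double counting gives
$$\sum_{(p,\ell):\ \ell>x^\alpha}\big(n(p,\ell)-\kappa_{r-1}(S)\big)_+^r\ll|S|^rHT^{1+1/r}.$$
There are at most $x/\alpha$ pairs in this sum. By Hölder's inequality, the sum in the lemma is
$$\ll|S|H^{1/r}x^{1-1/r+(1-\alpha)(r+1)/r^2}.$$
The exponent is the one claimed, and $H^{1/r}\ll H$. ∎

We can now treat an arbitrary set of bases.

**Proposition 10.** *Let $r\ge k-1$ be an integer, and put*
$$\eta_r=\frac{(r+1)(1-\theta)-1}{r^2+r+1}>0.$$
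*Then*
$$\sum_{g\in S}E_g(x)\ll_{r,\varepsilon}\kappa_{r-1}(S)\operatorname{Li}(x)+|S|\,H\,x^{1-\eta_r+\varepsilon}.$$

*Proof.* Take $\alpha=1-\theta-\eta_r$ and $V=x^\alpha$. Then $\alpha(r+1)-1=r^2\eta_r$. In particular $\alpha>r^2\eta_r/(r+1)\ge2\eta_r$. Thus the error term in Lemma 8 is $O(Hx^{1-\eta_r+\varepsilon})$. By (4) and Lemma 9,
$$\sum_{g\in S}R_g(x,V)\le\kappa_{r-1}(S)\,\pi(x)/\alpha+O(|S|Hx^{1-\eta_r}).\qquad∎$$

If $S$ consists of integers with $2\le|g|\le y$, then
$$\kappa_j(S)\le2(1+\log y/\log2)^j.\tag{5}$$
To see this, take a subset of rank $i\le j$. The exponent vectors of the prime factorizations of its elements span an $i$-dimensional space. Projection onto some $i$ coordinates is injective on this space. Each coordinate is an integer in $[0,\log y/\log2]$, and the vector determines $g$ up to sign.

## 6. Proof of Theorem 2

**The range $y\le x^{60}$.** Apply Proposition 10 to the integers $2\le|g|\le y$, with $r=2k-1$ and $H=60\log x$. Since $1-\theta>1/k$, we have the strict inequality
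$$\eta_r>\eta:=\frac1{4k^2-2k+1}.$$
For $k=8$ this gives $\eta=1/241$. By (5),
$$\sum_{2\le|g|\le y}E_g(x)\ll(\log y)^{2k-2}\operatorname{Li}(x)+yx^{1-\eta}\ll\sqrt y\operatorname{Li}(x)+yx^{1-\eta}.$$
For $g\in G$, Lemma 6 lets us replace $\delta_g$ by $\delta$. The total cost is
$$\ll\operatorname{Li}(x)\sum_{2\le|g|\le y}s(g)^{-2/3}\ll\operatorname{Li}(x)\sum_{s\ge1}s^{-2/3}\sqrt{y/s}\ll\sqrt y\operatorname{Li}(x).$$
There are $O(\sqrt y)$ integers outside $G$ in the range. Each contributes $O(\operatorname{Li}(x))$ to the sum in the theorem. This proves the upper bound for $y\le x^{60}$.

**The range $y>x^{60}$.** Fix $\mathcal C$. For an integer $g$ put
$$X_p(g)=\mathbf 1[p\nmid g\text{ and }g\bmod p\text{ satisfies }\mathcal C]-(1-1/p)\,\delta(p;\mathcal C).$$
This function has period $p$ and mean zero, and $|X_p|\le1$. Moreover,
$$N_g(x;\mathcal C)-N(x;\mathcal C)=\sum_{p\le x}X_p(g)+O(\log x).$$
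Consider a product $X_{p_1}\cdots X_{p_{30}}$ in which some prime occurs exactly once. By the Chinese remainder theorem, its sum over any interval is $O(x^{30})$. There are at most $x^{30}$ such products, and $O(x^{15})$ others. Hence
$$\frac1y\sum_{2\le|g|\le y}|N_g(x;\mathcal C)-N(x;\mathcal C)|^{30}\ll x^{15}.\tag{6}$$

Let $\mathcal F$ consist of $\mathcal C^*=(\{t>x^{1/4}\},0,1)$ and the conditions $(\{t\},a,d)$ with $t\le x^{1/4}$ and $0\le a<d\le x$. Then $|\mathcal F|\ll x^3$. Put
$$M_g=\max_{\mathcal C\in\mathcal F}|N_g(x;\mathcal C)-N(x;\mathcal C)|.$$
By (6) and Hölder's inequality, the mean of $M_g$ is $O(x^{18/30})$.

On the possible orders $1,\dots,\lfloor x\rfloor-1$, a class modulo $d>x$ is either empty or agrees with a class modulo $\lfloor x\rfloor$. Splitting $\mathcal T$ at $x^{1/4}$ therefore gives
$$\sup_{\mathcal C}|N_g(x;\mathcal C)-N(x;\mathcal C)|\le(x^{1/4}+1)M_g+2N(x;\mathcal C^*).$$
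Also $N(x;\mathcal C^*)\le\sum_{t>x^{1/4}}x/t^2\ll x^{3/4}$. So the left side has mean $O(x^{17/20})$. Theorem 1 and the inequality $\Theta\le\theta$ complete the upper bound.

**The lower bound.** Take $\mathcal C=(\mathbb N,1,2)$, for which $\delta(\mathcal C)=1/3$ [1, Theorem 1(5)]. A square $g\le x$ has odd order modulo every prime $p\equiv3\pmod4$ not dividing it. Hence $N_g(x;\mathcal C)\ge(1/2+o(1))\operatorname{Li}(x)$, uniformly in such $g$. There are $\gg\sqrt y$ squares in $[4,y]$. ∎

## 7. Proofs of Theorem 3 and Corollary 4

**Theorem 3, part 1.** Let $S\subseteq\mathcal E$ be multiplicatively independent, so that $\kappa_j(S)\le j$. We must show that $|S|\le4/\lambda$.

Take $H=x^c$. Fix $\beta$ with $1/k<\beta<1-\theta$, and fix a small $\gamma>0$. For each pair we have
$$n(p,\ell)=\sum_{j=1}^{k-2}\mathbf 1[n(p,\ell)\ge j]+\big(n(p,\ell)-(k-2)\big)_+.$$
We sum this over the pairs with $\ell>x^\beta$. Call a quantity *negligible* if it is $O(|S|Hx^{1-\xi})$, where $\xi>0$ and the implied constant depend only on $\theta,k,\beta,\gamma$.

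The last term has negligible sum, by Lemma 9 with $r=k-1$ and $\alpha=\beta$.

For $1\le j\le k-2$, put $\alpha_j=1/(j+1)+\gamma$. We have $\mathbf 1[n\ge j]\le(n-(j-1))_+$. By Lemma 9 with $r=j$ and $\alpha=\alpha_j$, the pairs with $\ell>x^{\alpha_j}$ contribute negligibly to the $j$-th term. The remaining pairs contribute at most
$$\sum_{x^{1/k}<\ell\le x^{\alpha_j}}\pi(x;\ell,1)\le\Big(\log\frac k{j+1}+O(\gamma)+o(1)\Big)\operatorname{Li}(x).$$
This follows from Mertens' theorem, the Bombieri–Vinogradov theorem for $\ell\le x^{1/2-\gamma}$, and the Brun–Titchmarsh inequality for $x^{1/2-\gamma}<\ell\le x^{1/2+\gamma}$.

The errors in Lemma 8 with $V=x^\beta$ also have negligible sum. By (4), therefore,
$$\lambda|S|\operatorname{Li}(x)\le\sum_{g\in S}E_g(x)\le\big(C_k+O(\gamma)+o(1)\big)\operatorname{Li}(x)+O(|S|x^{1+c-\xi}),$$
where
$$C_k=\sum_{j=1}^{k-2}\log\frac k{j+1}=\log\frac{k^{k-2}}{(k-1)!}.$$
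We have $C_8=3.951\ldots<4$, and $C_{33}<27$.

Choose $\gamma$ small enough, and then choose $c\le\xi/3$. Since $\lambda\ge x^{-c}$, the last error term is $o(\lambda|S|\operatorname{Li}(x))$, uniformly in $S$ and $\lambda$. Thus $\lambda|S|\le4$ for large $x$.

**Theorem 3, part 2.** Let $S$ be the set of integers in $\mathcal E$ with $|g|\le y$. Decrease $c$ so that $4c\le\eta_{k-1}$. Proposition 10 with $r=k-1$ and $\varepsilon=c$, together with (5), gives
$$\lambda|S|\operatorname{Li}(x)\ll(\log y)^{k-2}\operatorname{Li}(x)+|S|x^{1-2c}.$$
For large $x$ the last term is absorbed into the left side. Hence $|S|\ll\lambda^{-1}(\log y)^{k-2}$. ∎

**Corollary 4.** Fix $\lambda>0$, and let $U$ be the set of bases with $\liminf_nE_g(x_n)/\operatorname{Li}(x_n)>\lambda$. Any finite subset of $U$ lies in the set $\mathcal E$ attached to $x_n$ once $n$ is large. By Theorem 3, a maximal independent subset $U_0\subseteq U$ has at most $4/\lambda$ elements.

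Every element of $U$ has a nonzero power in the group generated by $U_0$. So only finitely many primes occur in the factorizations of elements of $U$, and $D(g)$ is bounded on $U\cap G$.

For $g\in G\setminus U$, Lemma 6 shows that the quantity in the corollary is at most $\lambda+O(D(g)^{-2/3})$. Since $\lambda$ is arbitrary, the corollary follows. ∎

## 8. Proof of Theorem 5

As in [5, 6], we use high moments and the large sieve. Here we apply them to a single large prime factor of $g$. Smooth numbers play a similar role in the work of Granville and Soundararajan on character sums [7]. We may assume that $x$ is large in terms of $B$.

For $v\mid p-1$ we have $\mathbf 1[v\mid\operatorname{ind}u]=v^{-1}\sum_{\chi^v=\chi_0}\chi(u)$. By (3), the Fourier expansion $\mathbf 1_{\mathcal C}=\sum_{\chi\bmod p}b_\chi\chi$ therefore satisfies $\sum_\chi|b_\chi|\le\tau_3(p-1)$. Also $|b_\chi|\le1$ and $b_{\chi_0}=\delta(p;\mathcal C)$. Put
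$$F_p=\sum_{\chi\ne\chi_0}b_\chi\chi,\qquad F=\sum_{p\le x}F_p.$$
Then $|F_p|\le1$, and for $2\le g\le x$,
$$N_g(x;\mathcal C)-N(x;\mathcal C)=F(g)+O(\log x).\tag{7}$$

Let $z\le Y\le x$ and $P(\chi)=\sum_{\ell\le Y}\chi(\ell)$. Take $j=\lceil4\log x/\log Y\rceil$. Then $x^4\le Y^j\le x^5$ and $j\le Y^{1/40}$. An integer is an ordered product of $j$ primes in at most $j!$ ways. The multiplicative large sieve [17, Chapter 27] thus gives
$$\sum_{q\le x^2}\ \sum_{\substack{\chi\bmod q\\ \text{primitive}}}|P(\chi)|^{2j}\ll(x^4+Y^j)\,j!\,Y^j\ll Y^{2j+j/40}.$$
Hence only $O(Y^{j/8})=O(x^{5/8})$ of these characters satisfy $|P(\chi)|>Y^{19/20}$.

For any $m\ge1$, expand $\sum_{\ell\le Y}|F(m\ell)|^2$ as a sum over primes $p,p'\le x$. The terms with $p=p'$ contribute at most $Yx$. For $p\ne p'$, each character $\chi\overline{\chi'}$ that occurs is primitive modulo $pp'$, and it occurs at most twice. Since $\sum_{n\le x}\tau_3(n)\ll x\log^2x$, we get
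$$\sum_{\ell\le Y}|F(m\ell)|^2\ll Yx+Yx^{5/8}+Y^{19/20}x^2\log^4x\ll\frac{Yx^2}{(\log x)^{2B+4}}.$$
By Cauchy–Schwarz, $\sum_{\ell\le Y}|F(m\ell)|\ll Yx(\log x)^{-B-2}$.

Every $g\le y$ with a prime factor exceeding $z$ has the form $m\ell$, with $m\le y/z$ and $\ell\le y/m$. Take $Y=y/m$ and sum over $m$. These $g$ then contribute $O(yx(\log x)^{-B-1})$ to $\sum_g|F(g)|$. The other $g$ contribute at most $\Psi(y,z)\pi(x)$.

The theorem now follows from (7) and (1), which was proved for every condition in Section 2. ∎
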